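# Quasiparticle breakdown and the onset of Poisson statistics in the Luttinger model: two distinct interaction scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting fidelity with which an electron is dressed when interactions are switched on exponentially in a Luttinger ring of length $L$. The quasiparticle can be generated up to a coupling of order $L^{-1/4}$ and no further, which improves the known $L^{-1/2}$ condition. We also prove that the many-body levels are locally Poissonian for almost every analytic perturbation of the interaction, and we obtain the crossover of the spacing distribution in closed form. For $V_q\simeq V(1-|qR|^\alpha)$ this crossover occurs at a coupling of order $L^{(2\alpha-3)/8}$. The two scales therefore agree only for $\alpha=1/2$.

---

A one-dimensional interacting Fermi gas has electronic quasiparticles only if it is finite and weakly coupled. Mélin, Douçot and Butaud [1] asked how weak the coupling must be, and whether the answer is visible in the level statistics. For $V_q=V(1-|qR|^\alpha)$ they argued that an electron of momentum $k$ can be dressed adiabatically when

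$$V\ll V^*=v_F\,[kL(kR)^\alpha]^{-1/2}.$$

The degenerate multiplets of the free gas first cross at the same scale. They identified $V^*$ with the crossover to Poisson statistics, which they observed numerically (see also [2]).

Both questions have been pursued since. Interaction ramps in the Luttinger model have been solved and optimized, with attention to the excitation of the ground state [3]. The first factor in our fidelity formula is of that known type, and the new point is its competition with the dephasing of an added electron.

Poisson spacings are expected from the work of Berry and Tabor [4]. For free many-body spectra the evidence is largely numerical [5, 6], although the Gaussian level density is proved in [6] and shell oscillations of the density are known [7]. For few-body spectra with finitely many parameters, the pair correlation has been established in several cases [8], most recently for three-dimensional boxes and the three-particle Sutherland model [9]. Full Poisson laws are known for lattice points near non-smooth random curves [10] and for sums of independent random energies [11]. These results do not cover a growing number of modes whose frequencies all sample one analytic function.

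We obtain sharp answers to both questions of [1]. Section 1 derives the fidelity of the dressed electron and the threshold $L^{-1/4}$ (Theorem 1). Section 2 derives the spacing distribution below, at and above its crossover (Theorem 2). Section 3 compares the scales.

## 1 Switching on the interactions at a finite rate

### 1.1 Introduction

Put $\ell=L/2\pi R$, $g=V/v_F$ and $V_q=Vu(|q|R)$, with $|u(x)|\le\min(1,Cx^{-2})$. Fix $\alpha>0$ and let $j_0$ be the least integer exceeding $\alpha/2$. Near the origin we take

$$u(x)=1-x^\alpha+\sum_{j\ge j_0}(u_j+v_j\xi_j)\,x^{2j},\qquad 0\le x\le x_0, \tag{1}$$

where $|u_j|\le C^j$, $(Cj)^{-Cj}\le v_j\le C^j$ and $\xi_j\in[-1,1]$. The profile of [1] is $u_j=\xi_j=0$. "Almost every $\xi$" refers to independent uniform $\xi_j$. The perturbation does not depend on $L$, and it may be arbitrarily small and entire.

We choose $x_0$ so small that, on $(0,x_0]$, we have $\frac12\le u\le1$ and $(x(1-u^2))''>0$. The letters $c,C$ denote positive constants independent of $L$.

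In this section the unit of energy is $2\pi v_F/L$. The zero modes contribute only a global phase, and the bosonized Hamiltonian [12] for $t\le0$ is

$$H(t)=\sum_{m\ge1}m\left[a_m^\dagger a_m+a_{-m}^\dagger a_{-m}+g_me^{\epsilon t}(a_m^\dagger a_{-m}^\dagger+a_ma_{-m})\right],\qquad g_m=g\,u(m/\ell).$$

An electron added at momentum $k=2\pi n/L$ above the first empty level is the state [1]

$$|\psi_n\rangle=\sum_{\sum mn_m=n}\ \prod_{m\ge1}(m^{n_m}n_m!)^{-1/2}\,|\{n_m\}\rangle . \tag{2}$$

Let $U_\epsilon$ be the interaction-picture evolution from $-\infty$ to $0$, and let $U_0$ be the Bogoliubov rotation diagonalizing $H(0)$. The quasiparticle is $U_0|\psi_n\rangle$, so the success of the procedure is measured by

$$F(\epsilon)=|\langle\psi_n|U_0^\dagger U_\epsilon|\psi_n\rangle|^2 .$$

We let $\ell\to\infty$ with $n/\ell\to\kappa\in(0,x_0)$ and $g\to0$. We allow all rates $\epsilon\ge1/\ell$, that is, durations up to order $L^2/Rv_F$. Some lower bound on $\epsilon$ is needed, since finitely many phases always realign for suitable extremely slow ramps.

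### 1.2 Exact form of the overlap

Fix $m$ and define

$$\tanh2\varphi=g_me^{\epsilon t},\qquad \Omega=m\sqrt{1-g_m^2e^{2\epsilon t}},\qquad \Phi(t)=mt+\int_{-\infty}^t(\Omega-m)\,dt' .$$

In the Heisenberg picture the instantaneous mode $a_m\cosh\varphi+a_{-m}^\dagger\sinh\varphi$ equals $e^{-i\Phi}(p\,a_m+\bar r\,a_{-m}^\dagger)$, where

$$\dot p=\dot\varphi\, e^{2i\Phi}r,\qquad \dot r=\dot\varphi\, e^{-2i\Phi}p,\qquad (p,r)(-\infty)=(1,0). \tag{3}$$

In particular $|p|^2=1+|r|^2$. We write $p_m,r_m,\Phi_m$ for the values at $t=0$.

The factor $S$ of $U_0^\dagger U_\epsilon$ acting on this pair of modes conserves $n_m-n_{-m}$ and satisfies

$$a_m^\dagger S=e^{i\Phi_m}S\,(\bar p_ma_m^\dagger+r_ma_{-m}).$$

Taking matrix elements between $\langle j+1,0|$ and $|j,0\rangle$ gives

$$\langle j,0|S|j,0\rangle=(e^{-i\Phi_m}/\bar p_m)^j\,\langle0|S|0\rangle .$$

Since $S|0\rangle$ is a two-mode squeezed vacuum, $|\langle0|S|0\rangle|=1/|p_m|$.

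By Cauchy's formula, the squared amplitude in (2) is the probability that a uniform random permutation of $n$ objects has $n_m$ cycles of length $m$. Denoting this average by $\langle\cdot\rangle_n$, we obtain

$$F=\prod_m(1+|r_m|^2)^{-1}\ \Big|\Big\langle\prod_m(e^{-i\Phi_m}/\bar p_m)^{n_m}\Big\rangle_n\Big|^2 . \tag{4}$$

### 1.3 Pair creation

Let $\mu_m=\epsilon/(\epsilon^2+4m^2)^{1/2}$. We have $\ddot\varphi=\epsilon\dot\varphi(1+O(g^2))$, $\dot\Omega=O(g^2m\epsilon)$ and $\int|\dot\varphi|=O(|g_m|)$. One integration by parts therefore gives

$$Y(t):=\int_{-\infty}^t\dot\varphi\, e^{-2i\Phi}=\frac{\dot\varphi\, e^{-2i\Phi}}{\epsilon-2i\Omega}+O(g^2|g_m|\mu_m).$$

By Gronwall's inequality $p$ and $r$ are bounded, and (3) yields $r=Yp-\int Y\dot\varphi\, e^{2i\Phi}r$. We deduce in turn that $r=O(|g_m|\mu_m)$ and that

$$p_m=1+O(g_m^2\mu_m),\qquad |r_m|=\tfrac12|g_m|\mu_m(1+O(g^2)),$$

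uniformly in $m$ and $\epsilon$. The first factor in (4) is thus $e^{-A(1+O(g^2))}$, where

$$A=\frac{g^2}{4}\sum_{m\ge1}u(m/\ell)^2\frac{\epsilon^2}{\epsilon^2+4m^2}\le\frac{\pi g^2\epsilon}{16}. \tag{5}$$

The quantity $A$ increases with $\epsilon$. The bound in (5) is asymptotically an equality when $1\ll\epsilon\ll\ell$.

Since $\langle n_m\rangle_n=1/m$ and $|p_m|\ge1$, replacing $\bar p_m$ by $1$ changes the average in (4) by at most $Cg^2\sum_{m\le n}\mu_m/m$. By Cauchy–Schwarz this is at most $Cg\sqrt A$. Hence, uniformly in $\epsilon$,

$$F=e^{-A}\,\big|\langle e^{-i\sum n_m\Phi_m}\rangle_n\big|^2+O(g). \tag{6}$$

### 1.4 Dephasing

The phase is $\Phi_m=-m\,\mathcal G(g_m)/\epsilon$, where

$$\mathcal G(v)=\int_0^v\big(1-\sqrt{1-s^2}\big)\frac{ds}s=\frac{v^2}4+O(v^4).$$

Because $\sum mn_m=n$, adding $m\mathcal G(g)/\epsilon$ to $\Phi_m$ leaves (6) unchanged. The phase then becomes $Bf_\ell(m/n)$, with

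$$B=\frac{g^2n}{4\epsilon},\qquad f_\ell(x)=\frac{4x}{g^2}\big[\mathcal G(g)-\mathcal G(g\,u(nx/\ell))\big].$$

Let $f(x)=x(1-u(\kappa x)^2)$. Then $(f_\ell-f)/x\to0$ uniformly on $(0,1]$, and $f_\ell''\to f''>0$ uniformly away from $0$.

The ordered cycle lengths, divided by $n$, converge in law to the Poisson–Dirichlet sequence $(x_i)$ of parameter one [13]. Since $f(x)/x\to0$ at the origin, the short cycles contribute negligibly. Thus

$$\Psi_n(B):=\big\langle e^{-iB\sum n_mf_\ell(m/n)}\big\rangle_n\longrightarrow\Psi(B):=\mathbb E\,e^{-iB\sum_if(x_i)} \tag{7}$$

uniformly for bounded $B$.

It remains to treat large $B$. The condition $\epsilon\ge1/\ell$ gives $B=o(n^2)$. Explore the cycles one after another. The first two have lengths $m$ and $s-m$ with probability $1/[n(n-m)]$, and given $s$ the remaining cycle lengths are independent of $m$. The event that either length is below $\delta n$, or that there is only one cycle, has probability $O(\delta\log(1/\delta))+1/n$.

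Outside this event, fix $s$ and sum over $m$. The weight is monotone and at most $1/\delta n^2$. The phase $B[f_\ell(m/n)+f_\ell((s-m)/n)]$ has second derivative of order $\lambda=B/n^2$. Van der Corput's test [14] bounds an exponential sum with such a phase, over any interval of length at most $n$, by $O(n\lambda^{1/2}+\lambda^{-1/2})$. Partial summation, followed by the sum over $s$, gives

$$|\Psi_n(B)|\le C\delta\log(1/\delta)+\frac1n+C_\delta\Big(\frac{\sqrt B}{n}+\frac1{\sqrt B}\Big).$$

It follows that $\Psi(B)\to0$ as $B\to\infty$, and that (7) is uniform over all allowed rates. A characteristic function that vanishes at infinity has modulus less than one away from the origin, so $|\Psi(B)|<1$ for $B>0$.

### 1.5 Conclusions

**Theorem 1.** *For every $\xi$, in the limit of Section 1.1 and uniformly in $\epsilon\ge1/\ell$,*

$$F(\epsilon)=e^{-A}|\Psi(B)|^2+o(1).$$

*If $g^4n\to y\in[0,\infty]$, then*

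$$\sup_{\epsilon\ge1/\ell}F(\epsilon)\longrightarrow\sup_{B>0}\,e^{-\pi y/(64B)}\,|\Psi(B)|^2 . \tag{8}$$

*This limit is $1$ for $y=0$, is $0$ for $y=\infty$, and lies strictly between them otherwise.*

The first statement was proved above. For (8), suppose first that $y>0$. Any fixed $B$ corresponds to $1\ll\epsilon\ll\ell$, so (5) gives $A\sim\pi g^4n/(64B)$, locally uniformly in $B$. Small $B$ is controlled by the monotonicity of $A$, and large $B$ by the decay of $\Psi$. If $y=0$, choose $\epsilon=\sqrt n$, for which both $A$ and $B$ tend to zero.

In physical units and at fixed $kR$, the procedure succeeds in the window

$$\frac{kV^2(kR)^\alpha}{v_F}\ll\epsilon\ll\frac{v_F^3}{V^2L}.$$

The lower bound is that of [1]. The upper bound replaces their condition $\epsilon\ll v_F/L$, which makes the nonadiabatic amplitude of each mode small relative to its Bogoliubov angle. Those angles are themselves small, and the fidelity only requires that the total number $A$ of created pairs be small.

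## 2 Level spacings of the interacting model

### 2.1 Introduction

As in [1], we fix the charge, the current and all differences $n_m-n_{-m}$. A state is then a list $\lambda=(n_m)_{m\ge1}$ of pair occupations. In units of $4\pi v_F\sqrt{1-g^2}/L$ its excitation energy is

$$E_\lambda=\sum_mn_m\omega_m,\qquad \omega_m=m\sqrt{1+\gamma\,(1-u(m/\ell)^2)},\qquad\gamma=\frac{g^2}{1-g^2}.$$

The free multiplets sit at the integers. We study the levels $E_1\le\dots\le E_N$ in one period $W=[\mathcal E,\mathcal E+1)$, and their normalized spacings $s_i=N(E_{i+1}-E_i)$.

Let $\ell\to\infty$ through the integers. The sequences $g$ and $\mathcal E$ are prescribed, independently of $\xi$, and satisfy

$$g\ge\ell^{-C},\qquad g\to g_\infty\in[0,1),\qquad c\ell\le\mathcal E\le\ell^{2-c}. \tag{9}$$

The multiplet of momentum $k$ considered in [1] corresponds to $\mathcal E=kR\,\ell$. We define

$$M=\frac{\sqrt{6\mathcal E}}\pi,\qquad\theta=\frac{\gamma M^{1+\alpha}}{\ell^\alpha},\qquad I_s=\int_0^\infty\frac{x^se^x\,dx}{(e^x-1)^2}=\Gamma(s+1)\zeta(s),$$

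$$\sigma^2=\Big(I_{2+2\alpha}-\frac{I_{2+\alpha}^2}{I_2}\Big)M\theta^2,\qquad\Theta_\sigma(x)=\sum_{j\in\mathbb Z}e^{-2\pi^2\sigma^2j^2+2\pi ijx}. \tag{10}$$

The bracket is positive by Cauchy–Schwarz, and $\Theta_\sigma$ is a periodized Gaussian of width $\sigma$. We put $\varsigma=\min(1,\sigma)$. From (9),

$$M^{1+c}\le\ell\le CM^2,\qquad M^{-C}\le\theta\le M^{1-c}.$$

We call a quantity *negligible* if it is smaller than every power of $1/M$.

We first retain only the modes $m\le D_0=\lfloor M\log^2M\rfloor$. By (1), the correction $\Delta_m=\omega_m-m$ extends analytically in $m$, with

$$\Delta_m=\theta\,(m/M)^{1+\alpha}(1+O(M^{-c}))\qquad(\operatorname{Re}m>0,\ |m|\le D_0). \tag{11}$$

As is usual for partitions [15], we count levels with the Gibbs weights $w_\lambda=e^{-\beta E_\lambda}/Z$. The $n_m$ are then independent geometric variables with means $\bar n_m=(e^{\beta\omega_m}-1)^{-1}$. We fix $\beta$ by $\sum\bar n_m\omega_m=\mathcal E$, so that $\beta M\to1$, and set

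$$\bar\Delta=\sum_m\bar n_m\Delta_m,\qquad\rho_0=(2\pi I_2M^3)^{-1/2},\qquad\bar N=\rho_0Ze^{\beta\mathcal E}.$$

For large $M$ we have $\bar N\ge e^{3M/2}$. Every level with $|E_\lambda-\mathcal E|\le2$ has weight $(1+O(1/M))\rho_0/\bar N$.

Since $\omega_m\ge m$, the number of discarded levels below $\mathcal E+2$ is at most

$$Ze^{\beta(\mathcal E+2)}\Big[\prod_{m>D_0}(1-e^{-\beta m})^{-1}-1\Big].$$

This is a negligible multiple of $\bar N$. Reinserting a level alters at most two spacings, and we shall find $N\sim\bar N$. The truncation therefore does not affect the limiting spacing laws.

### 2.2 Smoothed density of levels

A *kernel* is a smooth, compactly supported function $K\ge0$ of integral one, and $K_h(x)=K(x/h)/h$. Define

$$\phi(t)=\sum_\lambda w_\lambda e^{2\pi itE_\lambda},\qquad \rho_h(E)=\sum_\lambda w_\lambda K_h(E_\lambda-E)=\int\hat K(ht)\,e^{-2\pi itE}\phi(t)\,dt .$$

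The aim of this subsection is to show that, for $h=\sigma/M^2$ and every $\xi$,

$$\frac{\rho_h(E)}{\rho_0}=\Theta_\sigma(E-\bar\Delta)+o(1/\varsigma)\quad\text{uniformly for }|E-\mathcal E|\le2. \tag{12}$$

Let $\|\cdot\|$ be the distance to the nearest integer. The product formula for $\phi$ gives

$$|\phi(t)|=\prod_m\big[1+4\bar n_m(1+\bar n_m)\sin^2\pi t\omega_m\big]^{-1/2}\le e^{-cS(t)},\qquad S(t)=\sum_{M\le m\le3M}\|t\omega_m\|^2 .$$

Write $t=j+\tau$ with $j\in\mathbb Z$ and $|\tau|\le\frac12$. Put $t_1=M^{-0.45}/\theta$ and $t_2=cM^2/\theta$, with $c$ small. There are four regions.

1) *$|t|>t_2$.* Here $h|t|\ge cM^{1/2}$, so the decay of $\hat K$ makes the contribution negligible.

2) *$t_1<|t|\le t_2$.* By (11) and Cauchy's estimates, $\omega''\asymp\theta/M^2$ on $[M,3M]$. The second difference of $t\omega_m$ with step $d$ thus has size $|t|\theta d^2/M^2$. For a suitable integer $1\le d\le M/2$, its modulus lies between $c\min(1,|t|\theta)$ and $\frac12$ for all $m\in[M,2M]$. Hence $S(t)\ge cM^{0.1}$.

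3) *$|t|\le t_1$ and $|\tau|>M^{-1.44}$.* Modulo one, $t\omega_m=\tau m+t\Delta_m$. On $[M,3M]$ we have $\sum\|\tau m\|^2\ge cM\min(1,M|\tau|)^2\ge cM^{0.12}$, whereas $\sum(t\Delta_m)^2\le CM^{0.1}$. Again $S(t)\ge cM^{0.1}$.

4) *$|t|\le t_1$ and $|\tau|\le M^{-1.44}$.* Put $y_m=\tau m+t\Delta_m=\tau\omega_m+j\Delta_m$. Then $\max_m|y_m|(1+\bar n_m)\to0$, and

$$\log\phi=2\pi i(\tau\mathcal E+j\bar\Delta)-2\pi^2\sum_m\bar n_m(1+\bar n_m)y_m^2+O\Big(\sum_m\bar n_m(1+\bar n_m)^2|y_m|^3\Big).$$

The remainder is $O(M^{-0.32})$. By convergence of Riemann sums, the quadratic sum is $(1+o(1))Q$, where $Q$ is the positive definite form

$$Q=M\big[I_2(M\tau)^2+2I_{2+\alpha}(M\tau)(\theta j)+I_{2+2\alpha}(\theta j)^2\big].$$

In region 4 we also have $\hat K(ht)\to1$ and $\tau(\mathcal E-E)\to0$. The integrand is therefore $e^{2\pi ij(\bar\Delta-E)-2\pi^2Q}+o(1)e^{-cQ}$. Outside this region $Q\ge cM^{0.1}$, so the Gaussian may be extended to all $j\in\mathbb Z$ and $\tau\in\mathbb R$. Since

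$$\int e^{-2\pi^2Q}d\tau=\rho_0\,e^{-2\pi^2\sigma^2j^2},\qquad\sum_j\int e^{-cQ}d\tau\le C\rho_0/\varsigma,$$

equation (12) follows.

Integrating over $E\in W$ multiplies the terms with $j\ne0$ by $O(|\tau|/|j|)$. Their total is then $O(\rho_0M^{-1.44}\log M)$, so $\int_W\rho_h\sim\rho_0$.

An arbitrarily large fraction of the mass of $\Theta_\sigma$ lies on a set of length $O(\varsigma)$. Together with (12) and positivity, this shows that $\rho_h/\rho_0-\Theta_\sigma(\cdot-\bar\Delta)\to0$ in $L^1(W)$. Removing the smoothing changes the weight of an interval by $O(\rho_0h/\varsigma)=o(\rho_0)$. Hence, for every $\xi$ and uniformly over intervals $J\subset W$,

$$\#\{E_\lambda\in J\}=\bar N\Big[\int_J\Theta_\sigma(E-\bar\Delta)\,dE+o(1)\Big],\qquad N\sim\bar N. \tag{13}$$

### 2.3 Absence of finer structure in the density

We now show that, for almost every $\xi$, equation (12) also holds at the much smaller width

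$$h=\eta:=\exp(-\log^{5/2}M).$$

Frequencies beyond $\eta^{-2}$ are removed by $\hat K$. It is therefore enough to prove that $S(t)\ge M^{1-o(1)}$ for $t_2\le|t|\le\eta^{-2}$. In this subsection $k$ denotes an order of differentiation.

**A criterion.** Let $2\le k\le\log^{7/4}M$. Suppose that $|\omega^{(k)}|\asymp\Omega_k$ on $[M,M+2M/k]$, with constants independent of $k$. We claim that $S(t)\ge M^{1-o(1)}$ whenever

$$(Ck)^{Ck}M^{-k}\le|t|\Omega_k\le(Ck)^{-Ck}. \tag{14}$$

Write $k=\binom r2+r'$ with $0\le r'<r$. Consider the following product, of the kind used by Atkinson [16]:

$$\Pi(z)=(z-1)^{r'}\prod_{1\le a<b\le r}(z^{b-a}-1).$$

Up to a monomial, the last factor is the Vandermonde determinant of $z,\dots,z^r$. The absolute values of the coefficients of $\Pi$ thus sum to at most $2^rr!=M^{o(1)}$.

Let $z$ act as the shift $m\mapsto m+d$, where $k\le d\le M/k^3$. For $m\in[M,M+M/k]$, the mean value theorem gives $\Pi\omega_m=b_kd^k\omega^{(k)}(m')$, with $1\le b_k\le k^k$ and $m'\in[M,M+2M/k]$.

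Increasing $d$ by one multiplies $d^k$ by at most $e$. So (14) allows us to choose $d$ such that $c\le|t\,\Pi\omega_m|\le\frac12$ for all these $m$. Minkowski's inequality then gives $cM/k\le(2^rr!)^2S(t)$, which proves the claim.

**Noninteger $\alpha$.** Cauchy's estimate applied to (11) gives

$$\omega^{(k)}(m)=k!\,m^{-k}\theta\Big[\binom{1+\alpha}k(m/M)^{1+\alpha}+O(M^{-c})\Big].$$

The binomial coefficient has modulus of order $k^{-2-\alpha}$, so it dominates the error. Thus (14) covers the range $(Ck)^{Ck}\le\theta|t|\le M^k(Ck)^{-Ck}$, with a larger $C$. Consecutive ranges overlap, and together they contain $[t_2,\eta^{-2}]$.

**Integer $\alpha$.** Now $\Delta_m=\gamma\ell\sum_{k>\alpha}a_k(m/\ell)^k$, with $a_{\alpha+1}=1$ and $|a_k|\le C^k$. For $j\ge j_0$, the coefficient $a_{2j+1}$ equals $-v_j\xi_j$ plus a polynomial in $\gamma$ and the earlier $\xi_i$. Almost surely, then:

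- each such coefficient has a nonzero limit as $\ell\to\infty$;
- by Borel–Cantelli, for large $\ell$ we have $|a_{2j+1}|\ge v_j\ell^{-2}$ for all $j_0\le j\le\log^2M$.

Take $k$ fixed, equal to $\alpha+1$ or to a larger odd number. Then $\Omega_k\asymp\gamma\ell^{1-k}$, and (14) covers $C(\ell/M)^k\le\gamma\ell|t|\le c\ell^k$. The first of these ranges starts at $C/\theta<t_2$. Successive orders $k<k'$ have overlapping ranges, because $2(k'-k)<k'$ and $\ell\le CM^2$. This covers $t_2\le|t|\le M^{C_0}$ for any fixed $C_0$.

For $M^{C_0}<|t|\le\eta^{-2}$, let $k_0=O(\log^{3/2}M)$ be the odd integer nearest to $\log|t|/\log(\ell/\sqrt M)$. Put $x_1=(M/\ell)^{1/2}$, and choose $k\ge k_0$ maximizing $|a_k|x_1^k$. The inequalities

$$(Cx_1)^k\ge|a_k|x_1^k\ge\ell^{-2}(Ck_0)^{-Ck_0}x_1^{k_0}$$

imply $k-k_0=O(1)+o(k_0)$ and $\log|a_k|=(O(1)+o(k))\log M$.

By maximality, the higher Taylor terms change $\omega^{(k)}$ on $[M,3M]$ by a relative amount at most $(1-3x_1)^{-k-1}-1=o(1)$. We may therefore take $\Omega_k=\gamma\ell^{1-k}k!\,|a_k|$, which gives

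$$\log(|t|\Omega_k)=\big(-k/2+O(1)+o(k)\big)\log M .$$

This satisfies (14) once $C_0$ is large, and completes the extension of (12).

### 2.4 Response of the levels to the profile

The level spacing is exponentially small in $M$, far below $\eta$. To bridge this gap we show that different levels move in linearly independent ways when $\xi$ varies.

Let $\nabla$ be the gradient with respect to $\xi_j$ for $j_0\le j\le M$. Extend $E_\lambda$ linearly to integer vectors $\lambda$. For a tuple $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^r)$, with $r$ fixed, put

$$\mathfrak s(\boldsymbol\lambda)=\min_{\sum c_a^2=1}\Big|\sum_ac_a\nabla E_{\lambda^a}\Big|,\qquad w_{\boldsymbol\lambda}=\prod_aw_{\lambda^a}.$$

All estimates in this subsection are uniform in $\xi$.

**A bound for every independent tuple.** Suppose that the $\lambda^a\in\mathbb Z^D$ are linearly independent, with entries bounded by $H$. Assume $2\le D\le D_0$, $D\le H\le M^3$ and $\log H\le D$. We claim that

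$$\mathfrak s(\boldsymbol\lambda)\ge M^{-C\nu},\qquad\nu=\sqrt{D\log H}. \tag{15}$$

The proof applies to a Wronskian the principle of Borwein and Erdélyi [17]: a polynomial with controlled coefficients cannot be very small on an arc.

We have $\partial\omega_m/\partial\xi_j=-\gamma v_jb_m\,m(m/\ell)^{2j}$, where $b_m=m\,u(m/\ell)/\omega_m=1+o(1)$. Define

$$G_a(y)=\sum_{m\le D}n_m^a\,b_m\,m^{1+2j_0}\cos my,\qquad\mathcal W(y)=\det\big(G_a^{(i-1)}(y)\big)_{a,i\le r}.$$

Row reduction gives a basis of the span of the $\lambda^a$ with distinct highest indices $m_1<\dots<m_r$. The top frequency of $\mathcal W$ is then $\sum m_i$. In modulus, its coefficient is the product of the minor $\det(n^a_{m_i})$, the Vandermonde determinant of the $m_i$, and $\prod_i(b_{m_i}m_i^{1+2j_0}/2)$. The first two factors are nonzero integers, so the modulus is at least $4^{-r}$.

By Jensen's formula, the mean of $\log|\mathcal W|$ over a period is at least $-r\log4$. Also $|\mathcal W|\le H^C$ everywhere. With $y_0=\nu/D\le1$ we obtain

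$$\max_{|y|\le y_0}|\mathcal W|\ge H^{-C/y_0}=e^{-C\nu}.$$

Let $G=\sum c_aG_a$ with $\sum c_a^2=1$. In the determinant, substitute $G$ for a function $G_a$ with $|c_a|\ge r^{-1/2}$. This shows that $|G^{(i)}(y)|\ge e^{-C_1\nu}$ for some $i<r$ and some $|y|\le y_0$.

Expand $G^{(i)}$ at the origin to order $l=\lceil C_2\nu\rceil$. The remainder is at most $H^C\nu^l/l!$, which is below $\frac12e^{-C_1\nu}$ if $C_2$ is large. Some derivative of $G$ at $0$, of order $O(\nu)$, therefore has modulus at least $e^{-C\nu}$. The odd derivatives vanish, and

$$\Big|\sum_ac_a\frac{\partial E_{\lambda^a}}{\partial\xi_j}\Big|=\gamma v_j\ell^{-2j}\,\big|G^{(2j-2j_0)}(0)\big| .$$

Since the relevant $j$ is $O(\nu)=o(M)$, this proves (15).

From now on we consider only states with $\sum mn_m\le\mathcal E+2$. This set does not depend on $\xi$ and contains all levels near $W$. For linearly independent tuples of such states, (15) gives

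$$\mathfrak s\ge\exp(-M^{0.6}). \tag{16}$$

**A bound on average.** Let $2\le D\le M$ and $\varrho_D=M^{-C\sqrt{D\log D}}$, with $C$ large. Applied to differences, (15) shows that the gradients $\nabla E_\chi$, for $\chi\in\{0,1\}^D$, are more than $4\varrho_D$ apart.

Consider the set of states whose gradient lies in a given ball of radius $2\varrho_D$. Its translates by the vectors $\chi$ are disjoint, and $w_{\lambda+\chi}=w_\lambda e^{-\beta E_\chi}$. Its Gibbs weight is therefore at most

$$\prod_{m\le D}(1+e^{-\beta\omega_m})^{-1}\le e^{-cD}.$$

If $\mathfrak s\le\varrho_D/\sqrt r$, one gradient lies within $\varrho_D$ of the span of the others. All gradients have norm at most $M^C$, so the relevant neighborhood of that span is covered by $\varrho_D^{-C}$ such balls. These tuples thus have total weight at most $\varrho_D^{-C}e^{-cD}$.

For $D\ge D_1=\lceil\log^{9/4}M\rceil$ we have $\log(1/\varrho_D)=o(D)$. Sum over the ranges $\varrho_{D+1}<\sqrt r\,\mathfrak s\le\varrho_D$ with $D_1\le D<M$, and use (16) below the last range. For every fixed $p$ and large $M$, the result is

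$$\sum_{\boldsymbol\lambda\ \text{independent}}w_{\boldsymbol\lambda}\,\mathfrak s^{-p}\le C\varrho_{D_1}^{-p}+1\le\exp(\log^{9/4}M). \tag{17}$$

**Separated tuples.** Call a tuple *separated* if each member has a mode that it occupies exactly once and that all other members leave empty. Separated tuples are linearly independent. Each mode in $[M,2M]$ serves a given member with probability at least $c$, independently of the other modes. The non-separated tuples therefore have weight at most $re^{-cM}$.

Suppose a state $\lambda=\sum c_a\lambda^a$ lies in the span of a separated tuple. Reading off the distinguished modes shows that the $c_a$ are nonnegative integers. If all the energies involved lie within $2$ of $\mathcal E$, then $\sum c_a=1$, so $\lambda$ is a member of the tuple.

### 2.5 Correlations at the scale of the level spacing

We use factorial moments, as in [10, 11]. Put $\mathcal N=\bar N/\varsigma$. For kernels $K^1,\dots,K^r$ and $E\in W$, define

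$$X(E)=\sum_{\lambda^1,\dots,\lambda^r\ \text{distinct}}\ \prod_aw_{\lambda^a}K^a_{1/\mathcal N}(E_{\lambda^a}-E),\qquad Y(E)=\rho_\eta(E)^r .$$

The aim of this subsection is to show that, uniformly over intervals $J\subset W$,

$$\mathbb E_\xi\Big(\int_J(X-Y)\,dE\Big)^2\ \text{ is negligible.} \tag{18}$$

**Choice of measure.** We give $\xi_j$ a smooth density, positive on $(-1,1)$ and vanishing to infinite order at the ends. We take it within $O(j^{-2})$ of the uniform density in $L^1$, with $i$-th derivative $O(j^{2i})$. The squared Hellinger distances are then summable. By Kakutani's theorem [18], the product measure has the same null sets as the uniform one.

**Independent tuples.** Fix a linearly independent $q$-tuple, points $e_a\in W$ and widths $h_a\in\{\eta,1/\mathcal N\}$. Fourier inversion gives

$$\mathcal I:=\mathbb E_\xi\Big[w_{\boldsymbol\lambda}\prod_aK^a_{h_a}(E_{\lambda^a}-e_a)\Big]=\int_{\mathbb R^q}dt\ \mathbb E_\xi\Big[w_{\boldsymbol\lambda}\,\psi_t\,e^{2\pi i\sum t_a(E_{\lambda^a}-e_a)}\Big],$$

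where $\psi_t=\prod_a\hat K^a(h_at_a)$.

All $\xi$-derivatives of fixed order of $E_\lambda$, $\beta$, $\log w_\lambda$ and $\log\mathcal N$ are $O(M^C)$. For $\beta$ this follows by implicit differentiation, since the energy variance is of order $M^3$. Consequently $\psi_t$ and its derivatives are $O(M^C)$. Because $h_a\le\eta$, the function $\psi_t-1$ and its derivatives are $O(M^C\eta|t|)$.

The gradient of the phase has norm at least $|t|\,\mathfrak s$. For $|t|\ge1$ we integrate by parts $p=q+2$ times along this gradient. There are no boundary terms, and we gain a factor $M^C|t|^{-p}(1+\mathfrak s^{-2p})$. Integration over $t$ gives

$$|\mathcal I|\le M^C\,\widetilde{\mathbb E}\big[w_{\boldsymbol\lambda}(1+\mathfrak s^{-2p})\big],\qquad|\mathcal I-\mathcal I_0|\le\eta M^C\,\widetilde{\mathbb E}\big[w_{\boldsymbol\lambda}(1+\mathfrak s^{-2p})\big]. \tag{19}$$

Here $\mathcal I_0$ is the same integral with $\psi_t=1$, so it depends on neither the kernels nor the widths. The probability measure $\widetilde{\mathbb E}$ is obtained by normalizing the sum of the absolute derivatives, up to order $p$, of the density of $\xi$. It does not depend on the tuple. The bounds (19) remain valid if finitely many further factors $w_\lambda$ are inserted on both sides.

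Now expand $\mathbb E_\xi[(X-Y)(E)\,(X-Y)(E')]$ into four sums over $2r$-tuples. Each separated tuple appears in all four sums, and its terms $\mathcal I_0$ cancel. By (17) and (19), the separated tuples contribute at most $\eta M^C\exp(\log^{9/4}M)$, which is negligible.

**The remaining tuples.** Consider one of the four sums. Call an entry *narrow* or *wide* according to whether its kernel has width $1/\mathcal N$ or $\eta$. Select a maximal independent subfamily of the narrow entries.

Every other narrow entry lies in the span of this subfamily. It is determined by at most $2r$ of its occupation numbers, so it has at most $M^C$ possible values. Its factor $w_\lambda K_{1/\mathcal N}$ is at most $C\rho_0/\varsigma\le M^C$. We bound the wide kernels by $C/\eta$.

Now apply (16) and the first bound in (19) to the selected subfamily. The sum is at most $\exp(M^{0.7})$ times the Gibbs weight, maximized over $\xi$, of the families formed by the selected and the wide entries of contributing tuples.

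Suppose $|E-E'|\ge e^{-M}$. The narrow entries of a nonzero term are then all distinct, and the family just described is not separated. Indeed, if no narrow entry was omitted, the family is the original non-separated tuple. If one was omitted, the last remark of Section 2.4 shows that the selected subfamily is not separated. The Gibbs weight is therefore $O(e^{-cM})$, and the contribution is negligible.

If $|E-E'|<e^{-M}$, we bound the weight by one. These pairs $(E,E')$ have area at most $2e^{-M}$, so they also contribute negligibly. This proves (18).

### 2.6 The spacing distribution

Divide $W$ into $\lceil M/\varsigma\rceil$ equal cells. The function $\varsigma\Theta_\sigma$ is bounded and has derivative $O(1/\varsigma)$. On each cell $J$, the function $\varsigma\Theta_\sigma(E-\bar\Delta)$ thus equals a constant $\vartheta_J$ up to $o(1)$.

There are only polynomially many cells. Combine (18) with Chebyshev's inequality, Borel–Cantelli, and (12) at $h=\eta$. Using $w_\lambda\mathcal N\sim\rho_0/\varsigma$, we find that almost surely and uniformly over cells,

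$$\frac1{|J|}\int_J\sum_{\text{distinct}}\ \prod_{a=1}^rK^a\big(\mathcal N(E_{\lambda^a}-E)\big)\,dE=\vartheta_J^{\,r}+o(1). \tag{20}$$

This holds simultaneously for all $r$ and a countable dense family of kernels. These are the correlations of a Poisson process of intensity $\vartheta_J$.

Approximate indicator functions from above and below. The method of moments then shows that, for $E$ uniform in $J$, the interval $(E,E+s/\mathcal N]$ contains a level with probability $1-e^{-s\vartheta_J}+o(1)$. This probability also equals

$$\frac1{\mathcal N|J|}\sum_{E_i\in J}\min\big(s,\ \mathcal N(E_{i+1}-E_i)\big)+o(1).$$

The sum is concave in $s$, so convergence to a differentiable limit carries over to its derivative. For each $s>0$, uniformly over cells,

$$\#\{E_i\in J:\ \mathcal N(E_{i+1}-E_i)>s\}=\mathcal N|J|\,\big(\vartheta_Je^{-s\vartheta_J}+o(1)\big). \tag{21}$$

We can now state the result.

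**Theorem 2.** *Assume (9), and suppose that $\sigma\to\sigma_*\in[0,\infty]$. The following limits of empirical distributions hold weakly.*

*(a) If $\sigma_*=0$, then for every $\xi$ the distribution of the $s_i$ tends to $\delta(s)$.*

*(b) If $\sigma_*>0$, then for almost every $\xi$ it tends to the density*

$$P_{\sigma_*}(s)=\int_0^1\Theta_{\sigma_*}(x)^2\,e^{-s\,\Theta_{\sigma_*}(x)}\,dx. \tag{22}$$

*Here $\Theta_\infty=1$, so that $P_\infty(s)=e^{-s}$.*

*(c) In all cases, for almost every $\xi$, the distribution of the locally unfolded spacings $\Theta_\sigma(E_i-\bar\Delta)\,s_i$ tends to $e^{-s}$.*

For (a), equation (13) places all but an arbitrarily small fraction of the levels in at most two intervals of total length $O(\sigma)$. These intervals contain at most $O(N\sigma/s)=o(N)$ gaps longer than $s/N$.

For (b), summing (21) over cells shows that the fraction of spacings exceeding $s$ tends to $\int_0^1\Theta_{\sigma_*}e^{-s\Theta_{\sigma_*}}dx$. This is the tail of (22).

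For (c), apply (21) to the cells with $\vartheta_J\ge\delta$. By (13), they contain a fraction of the levels that tends to one as $\delta\to0$.

The crossover law differs from the exponential at every finite $\sigma$, since

$$P_\sigma(0)=\sum_{j\in\mathbb Z}e^{-4\pi^2\sigma^2j^2}>1 .$$

## 3 Quasiparticle breakdown compared with the spectral crossover

Fix $k$ and take $\mathcal E=n=kL/2\pi$. Equation (10) gives

$$\sigma\asymp\gamma\,(kR)^\alpha\,(kL)^{(3-2\alpha)/4}.$$

At fixed $kR$, the single scale of [1] therefore splits into three.

| Phenomenon | Scale of $V/v_F$ |
|---|---|
| First crossing between multiplets [1] | $(kL)^{-1/2}$ |
| Failure of quasiparticle generation (Theorem 1) | $(kL)^{-1/4}$ |
| Crossover of the spacing distribution (Theorem 2), for $\alpha\le3/2$ | $(kL)^{(2\alpha-3)/8}$ |

At $V\sim V^*$ the optimal fidelity still tends to one, and the distribution of the $s_i$ still tends to $\delta(s)$. Both statements hold for the exact profile of [1], with no genericity assumption. Local unfolding does not single out $V^*$ either, since by Theorem 2(c) it generically gives the exponential law on both sides of $V^*$.

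For $\alpha>1/2$ there is a range of couplings in which the quasiparticle can no longer be generated while the spacing law is still singular. For $\alpha<1/2$ the order is reversed, and a quasiparticle coexists with Poisson statistics. For $\alpha>3/2$, which includes the short-range case $\alpha=2$, the spacing law at fixed $k$ stays singular for every fixed $V<v_F$. When $\alpha=2$, the crossover (22) is reached at fixed coupling only for $k\propto L^{1/7}$.

The scales differ because the three phenomena involve different states of a multiplet. The first crossing involves its extreme members. The electron weights its members like the cycle types of a random permutation, so that a few bosons carry most of the momentum. The spacing distribution weights all members equally, and in a typical one the momentum is shared among bosons of index of order $\sqrt n$.

Two limitations remain. Theorem 1 concerns the exponential ramp of [1] at weak coupling, and other protocols may do better. Parts (b) and (c) of Theorem 2 hold outside a null set that may depend on the sequences in (9). They do not establish Poisson statistics for a prescribed profile such as $1-x^\alpha$.
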